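\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}

\title{Regularity of dissipative differential operators:\\
a proof by test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.~Minkin's theorem that a dissipative two-point
differential operator of even order with summable coefficients is
Birkhoff-regular. If the regularity determinant vanishes, then a combination
$y$ of $2n$ slightly corrected exponentials satisfies the boundary conditions
and has $\Im(Ly,y)<0$. The proof uses no Green's function, no asymptotics of
solutions and no result on self-adjoint boundary conditions.
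\end{abstract}

\section{Introduction}

\subsection{History}

The classical theory of eigenfunction expansions for two-point boundary value
problems rests on Birkhoff's regularity condition \cite{Nai}. This condition is
expressed by determinants, and its relation to Hilbert space properties of the
operator is not apparent. Self-adjoint boundary conditions were shown to be
regular by S.~Salaff \cite{Sal} for even order and by A.~Minkin \cite{Min77}
for odd order. According to \cite{Min99}, S.~G.~Krein conjectured the same for
dissipative operators. The even order case was settled in that paper.

\begin{theorem}[Minkin]\label{thm:main}
Let $L$ be the operator in $L^2(0,1)$ given by the expression \eqref{eq:l} with
summable coefficients and by the boundary conditions \eqref{eq:U}. If its order
$n$ is even and $\Im(Ly,y)\ge0$ for all $y$ in its domain, then $L$ is
Birkhoff-regular.
\end{theorem}

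We know of two earlier arguments. Minkin \cite{Min99,Min04} builds the Green's
function from Birkhoff's asymptotic solutions and estimates its finite rank
part from both sides by his almost orthogonality theorem. The resolvent
estimate then bounds a characteristic matrix, and compactness and a rank
computation finish the proof. E.~A.~Shiryaev \cite{Shi} considers the
expression $(-i)^ny^{(n)}$ without lower order terms. He shows, by examining
cases, that the leading parts of dissipative boundary conditions are
self-adjoint, and then invokes Salaff's theorem. He also shows that the
conjecture fails for odd order. The later note \cite{ShSh} connects regularity
with the numerical range, and relies on Minkin's resolvent criterion to do so.

\subsection{Direct approach}

We test the inequality $\Im(Ly,y)\ge 0$ directly. A null vector of the
regularity matrix describes decaying solutions of $(-i)^nF^{(n)}=-iF$ on two
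half-lines. We compress these solutions towards the ends of $[0,1]$ and move
the result into the domain of $L$ by a small correction. The eigenvalue $-i$
then gives $\Im(Ly,y)$ the wrong sign. The tools needed are the solvability of
the Cauchy problem, Gronwall's inequality and the Vandermonde determinant.
Salaff's theorem is obtained as a special case.

Several ingredients have precedents. Rescaling half-line solutions is the usual
way to prove necessity of Lopatinskii-type conditions for elliptic problems,
cf.\ S.~Agmon \cite{Agm}. Test functions concentrated at an end-point are used
by L.~Boulton \cite{Bou} and E.~B.~Davies \cite[Theorem 22]{Dav} to find
numerical ranges of second order systems. For first order Dirac-type systems,
A.~Lunyov and M.~Malamud \cite[Lemma 6.10]{LM} derive the nonvanishing of one
determinant from dissipativity by linear algebra. Our choice of exponents
imitates von Neumann's deficiency subspaces. Lemma~\ref{lem:rank} is a variant
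of the rank computation in \cite[\S\,4]{Min99}, and is proved here anew.

\subsection{Notations}

We put $D=-i\,d/dx$ and use the following conventions:
\begin{itemize}
\item $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the scalar products of
$L^2(0,1)$ and $L^2(\mathbb R)$, linear in the first argument, and
$\|\cdot\|_p$ is the norm of $L^p(0,1)$;
\item $\varrho\ge1$ is a real parameter, and limits and $O$-symbols refer to
$\varrho\to+\infty$;
\item matrices are printed in boldface.
\end{itemize}

\subsection{General remarks}

The test functions are defined in \S\,\ref{sec:prelim}, two limits are computed
in \S\,\ref{sec:limits}, and the theorem follows in \S\,\ref{sec:end}.
Section~\ref{sec:remarks} collects byproducts and is not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Birkhoff-regular problems}

The setting is that of \cite{Min99}. Let
\begin{equation}\label{eq:l}
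l(y)=D^ny+\sum_{k=0}^{n-2}p_k(x)D^ky,\qquad p_k\in L^1(0,1),
\end{equation}
and let $\mathcal D$ be the space of all $y$ such that $y,\dots,y^{(n-1)}$ are
absolutely continuous on $[0,1]$ and $l(y)\in L^2(0,1)$. Row operations bring
any $n$ linearly independent two-point conditions to the normalized form
\begin{equation}\label{eq:U}
U_j(y)=b_j^0D^jy(0)+b_j^1D^jy(1)+\ldots=0,\qquad j=0,\dots,n-1.
\end{equation}
The dots denote terms with derivatives of order less than $j$ at $0$ and $1$,
and $b_j^0,b_j^1$ are columns of height $r_j\in\{0,1,2\}$ with
\begin{equation}\label{eq:rank}
\operatorname{rank}\,(b_j^0\ \ b_j^1)=r_j,\qquad r_0+\dots+r_{n-1}=n.
\end{equation}
The operator $L$ is the restriction of $l$ to the set $\mathcal D(L)$ of those
$y\in\mathcal D$ which satisfy \eqref{eq:U}.

\begin{definition}
Put $q=\lfloor n/2\rfloor$ and $\varepsilon_k=e^{2\pi ik/n}$. For $a=0,1$ let
$B_k^a\in\mathbb C^n$ be the column with blocks $\varepsilon_k^jb_j^a$,
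$j=0,\dots,n-1$, and let
\[
\mathbf\Theta(b^0,b^1)=\bigl(B_0^0,\dots,B_{q-1}^0,\,B_q^1,\dots,B_{n-1}^1\bigr).
\]
For even $n$, the operator $L$ is Birkhoff-regular if $\mathbf\Theta(b^0,b^1)$
is invertible. For odd $n$, the matrix $\mathbf\Theta(b^1,b^0)$, in which the
superscripts $0$ and $1$ are exchanged, must be invertible as well.
\end{definition}

\subsection{Exponentials}

Let $Z$ be the set of the $2n$ numbers $z$ with $z^n=\pm i$. None of them is
real and $Z=-Z$. Hence the parts $Z_+$ and $Z_-$ of $Z$ in the upper and lower
half-planes have $n$ points each.

For $z\in Z_\pm$ let $E_z(t)=e^{izt}$ when $\pm t>0$, and $E_z(t)=0$ otherwise.
These $2n$ functions belong to $L^2(\mathbb R)$ and are linearly independent.
Put $a(z)=0$ on $Z_+$, $a(z)=1$ on $Z_-$, and
\[
e_z(x)=e^{i\varrho z(x-a(z))},\qquad 0\le x\le1.
\]
With $\delta=\min_{z\in Z}|\Im z|>0$ we have
\begin{equation}\label{eq:decay}
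e_z(a(z))=1,\qquad |e_z(x)|\le e^{-\delta\varrho|x-a(z)|}\le 1 .
\end{equation}

\subsection{Test functions}

If all $p_k$ are square summable, then $e_z\in\mathcal D$, and $y_z=e_z$ will
do in the next lemma. In general a small correction is required.

\begin{lemma}\label{lem:test}
For every $z\in Z$ and $\varrho\ge1$ there is $y_z\in\mathcal D$ such that
\begin{equation}\label{eq:close}
\|l(y_z-e_z)\|_1\le\varrho^{-2},\qquad
\|D^k(y_z-e_z)\|_\infty\le\varrho^{-2},\quad 0\le k<n.
\end{equation}
\end{lemma}

\begin{proof}
Given $\eta>0$, take $f\in L^2(0,1)$ with $\|f-l(e_z)\|_1\le\eta$. Let $y_z$
solve $l(y_z)=f$ with the same Cauchy data at $0$ as $e_z$. Then
$y_z\in\mathcal D$, and $\varphi=\sum_{k<n}|D^k(y_z-e_z)|$ satisfies
\[
\varphi(x)\le\eta+\int_0^xP(t)\varphi(t)\,dt,\qquad P=1+\sum_k|p_k|.
\]
By Gronwall's inequality $\varphi\le\eta\exp\|P\|_1$. Choose
$\eta=\varrho^{-2}\exp(-\|P\|_1)$.
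\end{proof}

\section{Limits of the boundary and quadratic forms}\label{sec:limits}

\begin{lemma}\label{lem:limits}
For all $z,w\in Z$ and $j=0,\dots,n-1$,
\begin{align}
\varrho^{-j}U_j(y_z)&\to z^jb_j^{a(z)},\label{eq:limU}\\
\varrho^{1-n}\bigl(l(y_z),y_w\bigr)&\to z^n\langle E_z,E_w\rangle.\label{eq:liml}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:close}, $D^ky_z=(\varrho z)^ke_z+O(\varrho^{-2})$ uniformly on
$[0,1]$ for $k<n$. So the terms of $U_j(y_z)$ of order less than $j$ are
$O(\varrho^{j-1})$. By \eqref{eq:decay}, $e_z$ equals $1$ at $a(z)$ and tends
to $0$ at the other end-point. This gives \eqref{eq:limU}.

Next, \eqref{eq:decay} and \eqref{eq:close} imply that $\|y_w\|_\infty\le2$ and
\[
\|l(y_z)-(\varrho z)^ne_z\|_1\le\varrho^{-2}+\sum_{k=0}^{n-2}\varrho^k\|p_k\|_1
=O(\varrho^{n-2}).
\]
Therefore
\[
\varrho^{1-n}\bigl(l(y_z),y_w\bigr)=z^n\varrho\,(e_z,y_w)+O(1/\varrho)
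=z^n\varrho\,(e_z,e_w)+O(1/\varrho).
\]
If $a(z)=a(w)$, the substitution $t=\varrho(x-a(z))$ shows that
$\varrho\,(e_z,e_w)\to\langle E_z,E_w\rangle$. Otherwise
$|e_ze_w|\le e^{-\delta\varrho}$ on $[0,1]$, so that
$\varrho\,(e_z,e_w)\to0=\langle E_z,E_w\rangle$.
\end{proof}

\section{End of the proof}\label{sec:end}

Consider the $n\times2n$ matrices
\[
\mathbf M(\varrho)=\bigl(\varrho^{-j}U_j(y_z)\bigr),\qquad
\mathbf M=\bigl(z^jb_j^{a(z)}\bigr),
\]
with block rows indexed by $j=0,\dots,n-1$ and columns indexed by $z\in Z$.
By \eqref{eq:limU}, $\mathbf M(\varrho)\to\mathbf M$.

\begin{lemma}\label{lem:rank}
The matrix $\mathbf M$ has rank $n$.
\end{lemma}

\begin{proof}
For $c=(c_z)_{z\in Z}$, the $j$-th block of $\mathbf Mc$ is
\begin{equation}\label{eq:Mc}
b_j^0\sum_{z\in Z_+}c_zz^j+b_j^1\sum_{z\in Z_-}c_zz^j .
\end{equation}
The Vandermonde matrices of $Z_+$ and $Z_-$ are invertible, so these $2n$ sums
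($j=0,\dots,n-1$) can be given arbitrary values. By \eqref{eq:rank},
$\mathbf Mc$ then runs over all of $\mathbb C^n$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\mathbf Mc=0$. For large $\varrho$ there are vectors $c(\varrho)\to c$
such that $y=\sum_zc_z(\varrho)y_z$ belongs to $\mathcal D(L)$. Moreover,
\begin{equation}\label{eq:key}
\varrho^{1-n}(Ly,y)\to\Bigl\langle\sum_zz^nc_zE_z,\,F\Bigr\rangle,
\qquad\text{where }F=\sum_zc_zE_z .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $\mathbf M$ has a right inverse $\mathbf R$. The
matrix $\mathbf M(\varrho)\mathbf R$ tends to the identity, so for large
$\varrho$ we may put
\[
c(\varrho)=c-\mathbf R\bigl(\mathbf M(\varrho)\mathbf R\bigr)^{-1}\mathbf M(\varrho)c .
\]
Then $c(\varrho)\to c$ and $\mathbf M(\varrho)c(\varrho)=0$. The last equality
says that $y$ satisfies \eqref{eq:U}. Relation \eqref{eq:key} follows from
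\eqref{eq:liml}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\omega=e^{3\pi i/(2n)}$. The roots of $z^n=-i$ are
$z_k=\omega\varepsilon_k$, $k=0,\dots,n-1$. Since $\arg z_k=\pi(4k+3)/(2n)$, we
have $z_k\in Z_+$ exactly when $k<q$. Thus the columns of $\mathbf M$ indexed by
$z_0,\dots,z_{n-1}$ form the matrix $\mathbf\Theta(b^0,b^1)$ with its $j$-th
block row multiplied by $\omega^j$.

Suppose that $\mathbf\Theta(b^0,b^1)$ is singular. Then $\mathbf Mc=0$ for some
$c\ne0$ such that $c_z=0$ unless $z^n=-i$. For this $c$ we have $F\ne0$, and
Lemma~\ref{lem:kernel} gives functions $y\in\mathcal D(L)$ with
\[
\varrho^{1-n}(Ly,y)\to-i\,\langle F,F\rangle .
\]
Hence $\Im(Ly,y)<0$ for large $\varrho$, contrary to the hypothesis.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Dissipative boundary conditions}

Let $L_{ess}$ be the operator obtained from $L$ by deleting all lower order
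terms in \eqref{eq:l} and \eqref{eq:U}. The relation between dissipativity of
$L$ and of $L_{ess}$ is raised as a question in \cite[\S\,5.1]{Min99}.

\begin{corollary}
If $L$ is dissipative, of any order, then so is $L_{ess}$.
\end{corollary}

\begin{proof}
Let $u\in\mathcal D(L_{ess})$. The two sums in \eqref{eq:Mc} are $D^jF(+0)$ and
$D^jF(-0)$. Choose $c$ so that they equal $D^ju(0)$ and $D^ju(1)$ for all
$j<n$. Then $\mathbf Mc=0$. Put
$S_v=\sum_{k<n}D^{n-1-k}v\cdot\overline{D^kv}$, so that
$2\Im(D^nv\cdot\overline v)=-S_v'$. Integration gives
\[
2\Im(D^nu,u)=S_u(0)-S_u(1)=S_F(+0)-S_F(-0)
=2\Im\Bigl\langle\sum_zz^nc_zE_z,\,F\Bigr\rangle ,
\]
and the right-hand side is nonnegative by \eqref{eq:key}.
\end{proof}

The converse fails, as $-y''-iy$ with Dirichlet conditions shows. For even $n$
and $l=D^n$, Shiryaev \cite{Shi} proved that $L_{ess}$ is even self-adjoint.

\subsection{Odd order}

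The parity of $n$ was not used in \S\,\ref{sec:end}. So $\mathbf\Theta(b^0,b^1)$
is invertible for dissipative operators of odd order too, as in
\cite[Remark 5.1]{Min99}. The second matrix may be singular \cite{Shi}; the
simplest example is $l=D$ with $y(1)=0$.

For odd $n$ the numbers $-z_k$ are the roots of $z^n=i$. The corresponding
columns of $\mathbf M$ form $\mathbf\Theta(b^1,b^0)$ with its $j$-th block row
multiplied by $(-\omega)^j$. If this matrix is singular, \eqref{eq:key} yields
$y\in\mathcal D(L)$ with $\Im(Ly,y)>0$. Hence both matrices are invertible when
$L$ is self-adjoint, and we recover the theorem of \cite{Min77}.

\subsection{Numerical range}

The next statement appears, for smoother coefficients, in \cite{ShSh}
(Theorem~2 and the remark after it).

\begin{corollary}
If $n$ is even and $L$ is not Birkhoff-regular, then the numerical range of $L$
is the whole complex plane.
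\end{corollary}

\begin{proof}
Let $\mu=e^{i\alpha}$, where $0<\alpha<2\pi$ and $\alpha\ne\pi$. Replace $Z$ by
$\{z:z^n=\pm\mu\}$ and $\omega$ by $e^{i\alpha/n}$. The four lemmas remain
valid, since they use only that $Z$ consists of $n$ unimodular numbers in each
open half-plane. As $n=2q$, again $\omega\varepsilon_k\in Z_+$ exactly when
$k<q$. We obtain $F\ne0$ and $y\in\mathcal D(L)$ with
$\varrho^{1-n}(Ly,y)\to\mu\langle F,F\rangle$. By \eqref{eq:close} and the proof
of Lemma~\ref{lem:limits}, also $\varrho\,(y,y)\to\langle F,F\rangle$. So for
every such $\mu$ the numerical range contains points $\varrho^n(\mu+o(1))$, and
it lies in no half-plane. Being convex by the Toeplitz--Hausdorff theorem, it
equals $\mathbb C$.
\end{proof}

\end{document}
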